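\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title{Vanishing cycles, holomorphic balls and the integral Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem that no non-zero class in the middle cohomology of an odd-dimensional hypersurface extends to a resolved base change of a Lefschetz pencil. The vanishing sphere of an odd-dimensional node is homotopic to the boundary of a holomorphic ball, and this boundary bounds the strict transform of the ball. No resolution has to be computed. We also recover Shen's results on hyperplane sections and his counter-examples to the integral Hodge conjecture.
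\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$, and $R$ denotes a non-zero commutative ring. The integral Hodge conjecture for a smooth projective variety $X$ asserts that a class in $\HH^{2p}(X,\Z)$ is algebraic whenever its complexification has type $(p,p)$. In particular, it predicts that torsion classes of even degree are algebraic. Atiyah and Hirzebruch \cite{ah} disproved this. Benoist and Ottem \cite{bo} found non-algebraic torsion classes on the product of an Enriques surface with a very general curve of positive genus, and Shen \cite{shen} replaced the curve by a hypersurface of any odd dimension. His obstruction is based on the following notion, where a \emph{resolution} is any proper birational morphism from a smooth variety.

\begin{defn}[{\cite[Definition 1.2]{shen}}]\label{defn ext}
Let $X=\pi^{-1}(0)$ be a smooth fiber of a flat projective morphism $\pi:\calX\to B$ of smooth complete varieties. A class $\alpha\in\HH^k(X,R)$ is \emph{extendable} if one can find
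\begin{itemize}
\item a generically finite surjection $f:\tilde B\to B$, with $\tilde B$ smooth and complete, and a point $\tilde 0\in f^{-1}(0)$;
\item a resolution $\rho:\tilde{\calX}\to\calX':=\calX\times_B\tilde B$ which maps the fiber over $\tilde 0$ isomorphically onto $X$;
\item a class $\tilde\alpha\in\HH^k(\tilde{\calX},R)$ whose restriction to that fiber is $\alpha$.
\end{itemize}
\end{defn}

Algebraic cycles on a very general fiber spread out after a base change, so their classes are extendable. Our aim is to give a simpler proof of the main theorem of \cite{shen}.

\begin{thm}[Shen; Theorem \ref{thm main} below]
Let $X$ be a smooth fiber of a Lefschetz pencil $\calX\to\PP^1$ of hypersurfaces in $\PP^{n+1}$, with $n$ odd. Then the only extendable class in $\HH^n(X,R)$ is zero.
\end{thm}

Let $S$ be an Enriques surface and let $u$ generate $\HH^3(S,\Z)\cong\Z/2\Z$.

\begin{cor}[Shen; Corollary \ref{cor main} below]
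If $X\subset\PP^{n+1}$ is a very general hypersurface of odd dimension $n$ and $\alpha\in\HH^n(X,\Z)$ is not divisible by $2$, then the torsion class $\alpha\otimes u\in\HH^{n+3}(X\times S,\Z)$ is not algebraic.
\end{cor}

The content of the theorem is that vanishing spheres still bound, integrally, after base change and resolution. A vanishing sphere bounds a real ball through the node, but the closure of the punctured ball in a resolution may acquire extra boundary. Shen therefore resolves the singularity $s^r=z_0^2+\cdots+z_n^2$ by $\lfloor r/2\rfloor$ blow-ups and follows the real ball through the charts by induction. He then separates the two parities of $r$, and for even $r$ he uses the homology of the last exceptional quadric \cite[Lemmas 2.1 and 2.2]{shen}.

We use a different ball. For $n=2m-1$ the singularity can be written as $s^r=x_1y_1+\cdots+x_my_m$, and the vanishing sphere slides to the boundary of a ball in the \emph{complex} subspace $s=y=0$. The strict transform of this ball has no extra boundary, because its exceptional part has real codimension at least two. This argument, Lemma \ref{lem local}, replaces the explicit resolution, the induction, the case distinction and the homology of quadrics.

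\begin{rmk}
The passage from the local statement to the theorem follows \cite{shen}, and the use of the Enriques surface goes back to \cite{bo}. We include proofs of these steps but claim no novelty for them. The local picture has classical precedents in low dimension. The vanishing circle of a nodal curve moves to the boundary of a disc in one branch. For a threefold node, the planes in the quadric cone give the small resolutions, in which the vanishing sphere bounds; see Atiyah \cite{at} and Clemens \cite{cl}.

Other approaches to the counter-examples are known. For products with an elliptic curve, Colliot-Th\'el\`ene \cite{ct} gave a proof by unramified cohomology, and Voisin \cite[\S3.1]{v25} gave a short proof using elliptic surfaces. Kok \cite{kok} treated hypersurfaces of all odd dimensions by specialization in refined unramified cohomology. His method needs more machinery, but unlike ours it applies in every characteristic other than $2$.
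\end{rmk}

Hyperplane sections of an arbitrary smooth projective variety $Y$ of even dimension require no further work. Theorem \ref{thm general} recovers \cite[Theorem 3.4]{shen} in the following form: the extendable classes of middle degree are exactly the restrictions of classes on $Y$.

\section{Vanishing cycles under resolution}

Throughout, $n=2m-1$ is a positive odd integer. We call a resolution \emph{strong} if it is an isomorphism over the smooth locus. Every variety has a strong resolution \cite{hir}. We also use that a compact semianalytic subset of a real analytic manifold has a finite triangulation in which finitely many prescribed closed semianalytic subsets are subcomplexes \cite{loj}.

\subsection{Local situation}

Near a node, a Lefschetz pencil is given in suitable coordinates by $t=z_0^2+\cdots+z_n^2$. For small $\epsilon>0$, the \emph{vanishing sphere} $S^n_\epsilon$ is the set of points with real coordinates in the fiber $t=\epsilon^2$. Put
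\[
x_k=z_{2k-2}+\sqrt{-1}\,z_{2k-1},\qquad y_k=z_{2k-2}-\sqrt{-1}\,z_{2k-1},\qquad k=1,\ldots,m.
\]
Then $t=x\cdot y:=\sum x_ky_k$ and $S^n_\epsilon=\{(x,\bar x):|x|=\epsilon\}$. Fix $\delta>\epsilon$. The base change $t=s^r$, where $r\geq1$, turns the neighborhood $|x|,|y|<\delta$ of the node into
\[
U_r=\{(s,x,y)\in\C\times\C^m\times\C^m:\ s^r=x\cdot y,\ |x|<\delta,\ |y|<\delta\}.
\]
This space is smooth away from the origin $P$. The liftings of $S^n_\epsilon$ are the spheres $\{\eta\}\times S^n_\epsilon$ with $\eta^r=\epsilon^2$.

\begin{lem}\label{lem local}
Let $\rho:\tilde U\to U_r$ be a proper holomorphic map from a complex manifold which is an isomorphism over $U_r\setminus\{P\}$. Then each sphere $\{\eta\}\times S^n_\epsilon$ has class zero in $\HH_n(\tilde U,\Z)$.
\end{lem}

\begin{proof}
Consider the maps
\[
h_\theta(x)=(\theta\eta,\ x,\ \theta^r\bar x),\qquad |x|=\epsilon,\quad 0\leq\theta\leq1.
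\]
They take values in $U_r$ because $(\theta\eta)^r=\theta^r|x|^2$, and they avoid $P$ because $x\neq0$. So they give a homotopy in $U_r\setminus\{P\}\subset\tilde U$ between $\{\eta\}\times S^n_\epsilon$ and the boundary of the ball
\[
D=\{(0,x,0):|x|\leq\epsilon\}.
\]

This ball lies in the $m$-dimensional complex manifold $A=\{s=0,\ y=0\}\subset U_r$. Let $\tilde A$ be the strict transform of $A$, that is, the closure of $\rho^{-1}(A\setminus\{P\})$ in $\tilde U$. It is an analytic set of pure dimension $m$, and $E=\tilde A\cap\rho^{-1}(P)$ is a nowhere dense analytic subset of it. Thus $E$ has real dimension at most $2m-2$.

The semianalytic set $\tilde D=\tilde A\cap\rho^{-1}(D)$ is compact, since $\rho$ is proper. Triangulate it with $E$ and $\partial D$ as subcomplexes. Every open simplex of dimension $2m$ or $2m-1$ lies in $\tilde D\setminus E\cong D\setminus\{P\}$, which is an oriented manifold with boundary $\partial D$. Hence the sum of the positively oriented $2m$-simplices is an integral chain in $\tilde U$ with boundary $\partial D$.
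\end{proof}

\subsection{Global situation}

Let $Y$ be a smooth projective variety of dimension $n+1$ with a very ample line bundle $\calO_Y(1)$. Let $\pi:\calX\to B=\PP^1$ be a Lefschetz pencil in $|\calO_Y(1)|$, so that $\calX$ is the blow-up of $Y$ along the base locus. Write $\Sigma\subset B$ for the set of critical values and $i:X\hookrightarrow Y$ for the fiber over a point $0\notin\Sigma$. A \emph{vanishing cycle} is a class in $\HH_n(X,\Z)$ obtained by transporting an oriented vanishing sphere to $X$ along a path in $B\setminus\Sigma$. As in \cite{shen}, we use two classical theorems of Lefschetz; see \cite{lam}.
\begin{itemize}
\item[(L1)] $\HH_k(Y,X;\Z)=0$ for $k\leq n$.
\item[(L2)] The group $\HH_n(X,\Z)_{\mathrm{van}}:=\ker\big(i_*:\HH_n(X,\Z)\to\HH_n(Y,\Z)\big)$ is generated by vanishing cycles.
\end{itemize}

The next lemma is standard. It holds for any family as in Definition \ref{defn ext}, and serves only to accommodate resolutions that are not strong.

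\begin{lem}\label{lem strong}
If $\alpha$ extends to one resolution of $\calX'$ as in Definition \ref{defn ext}, then it extends to every strong resolution of $\calX'$.
\end{lem}

\begin{proof}
Let $\calX_1$ be the given resolution, with extension $\tilde\alpha$, and let $\calX_2$ be a strong one. Points of $X$ are smooth on $\calX'$ and have a single preimage in $\calX_1$. By Zariski's main theorem, both resolutions are isomorphisms over some Zariski open set $W\supset X$. Take a strong resolution of the closure of $W$ in $\calX_1\times_{\calX'}\calX_2$. Its projections $p_1,p_2$ to $\calX_1,\calX_2$ are proper, and are isomorphisms over $W$. Gysin maps commute with restriction to open sets, so $p_{2*}p_1^*\tilde\alpha\in\HH^k(\calX_2,R)$ agrees with $\tilde\alpha$ on $W$, and hence on $X$.
\end{proof}

\begin{prop}\label{prop global}
If $\alpha\in\HH^n(X,R)$ is extendable, then $\langle\alpha,\beta\rangle=0$ for every $\beta\in\HH_n(X,\Z)_{\mathrm{van}}$.
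\end{prop}

\begin{proof}
Take $f$, $\tilde0$, $\rho$ and $\tilde\alpha$ as in Definition \ref{defn ext}, and let $j:X\hookrightarrow\tilde{\calX}$ be the fiber over $\tilde0$. By Lemma \ref{lem strong} we may take $\rho$ strong. It is then an isomorphism away from the finitely many points of $\calX'$ above the nodes. Since $\langle\alpha,\beta\rangle=\langle\tilde\alpha,j_*\beta\rangle$, it suffices by (L2) to prove $j_*\beta=0$ for a vanishing cycle $\beta$.

Let $\gamma$ be a path in $B\setminus\Sigma$ which starts at $0$ and transports $\beta$ to a vanishing sphere $S^n_\epsilon$. We may take $\epsilon$ as small as we like. As $f$ is a branched covering of compact Riemann surfaces, $\gamma$ lifts to a path starting at $\tilde0$. Over $f^{-1}(B\setminus\Sigma)$, the family $\tilde{\calX}$ is the pull-back of the fiber bundle defined by $\pi$. Transport along the lifted path therefore shows that $j_*\beta$ is the class of a lifting of $S^n_\epsilon$. The lifted path ends near a point of $f^{-1}(\Sigma)$, where $f$ is given by $t=s^r$ in a suitable coordinate $s$. So the lifting is a sphere $\{\eta\}\times S^n_\epsilon$ in an open set $U_r\subset\calX'$ as above. By Lemma \ref{lem local}, it bounds in $\rho^{-1}(U_r)$.
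\end{proof}

\section{Applications to the integral Hodge conjecture}

\subsection{The case of hypersurfaces}

\begin{thm}\label{thm main}
Let $X$ be a smooth fiber of a Lefschetz pencil $\calX\to\PP^1$ of hypersurfaces in $\PP^{n+1}$, with $n$ odd. Then the only extendable class in $\HH^n(X,R)$ is zero.
\end{thm}

\begin{proof}
Take $Y=\PP^{n+1}$ with the line bundle $\calO(\deg X)$. Since $n$ is odd, $\HH_n(Y,\Z)=0$. By Proposition \ref{prop global}, an extendable class thus pairs to zero with all of $\HH_n(X,\Z)$. By (L1), the group $\HH_{n-1}(X,\Z)\cong\HH_{n-1}(Y,\Z)$ is free. Hence $\HH^n(X,R)=\Hom(\HH_n(X,\Z),R)$, and the class is zero.
\end{proof}

This completes the proof of the main theorem. We now turn to products with the Enriques surface $S$. A bar denotes reduction modulo $2$. Since $u$ is not divisible by $2$, there is a class $c\in\HH_3(S,\Z/2\Z)$ with $\langle\bar u,c\rangle=1$. For any variety $V$, the slant product defines a homomorphism
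\[
\Phi:\HH^{n+3}(V\times S,\Z)\longrightarrow\HH^n(V,\Z/2\Z),\qquad \tau\mapsto\bar\tau/c.
\]
It commutes with pull-back in $V$ and satisfies $\Phi(\alpha\otimes u)=\bar\alpha$. We state the next lemma for arbitrary $Y$.

\begin{lem}\label{lem product}
(1) If $\tau\in\HH^{n+3}(X\times S,\Z)$ is extendable in $\calX\times S\to B$, then $\Phi(\tau)$ is extendable in $\calX\to B$.

(2) A very general $X\in|\calO_Y(1)|$ belongs to a Lefschetz pencil $\calX\to B$, and the class of every subvariety $Z\subset X\times S$ is extendable in $\calX\times S\to B$.
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem strong}, $\tau$ extends to a class $\tilde\tau$ on $\tilde{\calX}\times S$, where $\tilde{\calX}$ is a strong resolution of a base change of $\calX$. Then $\Phi(\tilde\tau)$ extends $\Phi(\tau)$.

(2) The first assertion holds because a general pencil is Lefschetz. Let $T\subset|\calO_Y(1)|$ parametrize the smooth members $X_t$. The relative Hilbert scheme of the family $(X_t\times S)_{t\in T}$ has countably many irreducible components. Each of them, with its reduced structure, is flat over a dense open subset of $T$. Take $[X]$ in all these open sets, and let $H$ be a component through $[Z]$. Then $H\times_T(B\cap T)$ is flat over $B$ at $[Z]$, so it contains an irreducible curve through $[Z]$ which dominates $B$. Let $\tilde B$ be the smooth complete model of this curve, with a point $\tilde0$ above $[Z]$. Over a Zariski neighborhood of $\tilde0$ we get a flat family of subschemes whose fiber at $\tilde0$ is $Z$. Take its closure in $\tilde{\calX}\times S$, where $\tilde{\calX}$ is a strong resolution of $\calX\times_B\tilde B$. The class of this closure restricts to the class of $Z$.
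\end{proof}

Replacing $T$ by $B\setminus\Sigma$ proves (2) for a very general member of any fixed Lefschetz pencil as well.

\begin{cor}\label{cor main}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface, with $n$ odd, and suppose that $\alpha\in\HH^n(X,\Z)$ is not divisible by $2$. Then $\alpha\otimes u$ is not extendable in $\calX\times S\to B$ for any Lefschetz pencil $\calX\to B$ through $X$. For very general $X$, it is a non-algebraic integral Hodge class.
\end{cor}

\begin{proof}
By Lemma \ref{lem product}(1) and Theorem \ref{thm main}, $\Phi$ kills every extendable class. For very general $X$ it therefore kills every algebraic class, by Lemma \ref{lem product}(2) and additivity. But $\Phi(\alpha\otimes u)=\bar\alpha\neq0$. Finally, $\alpha\otimes u$ is a Hodge class because it is torsion of even degree.
\end{proof}

\subsection{The case of hyperplane sections}

\begin{thm}\label{thm general}
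Let $Y$ be a smooth projective variety of dimension $n+1$, with $n$ odd, and let $i:X\hookrightarrow Y$ be a smooth member of a Lefschetz pencil in the very ample linear system $|\calO_Y(1)|$.

(1) For $\alpha\in\HH^n(X,R)$ the following are equivalent: {\rm(a)} $\alpha$ is extendable; {\rm(b)} $\alpha$ vanishes on $\HH_n(X,\Z)_{\mathrm{van}}$; {\rm(c)} $\alpha\in i^*\HH^n(Y,R)$.

(2) Let $\alpha\in\HH^n(X,\Z)$. Suppose that $\alpha\otimes u$ is extendable, or that $X$ is very general and $\alpha\otimes u$ is algebraic. Then $\bar\alpha$ is extendable.

(3) Suppose that $\HH_n(Y,\Z)=0$ and that $\HH_{n-1}(Y,\Z)$ has no torsion. Then zero is the only extendable class in $\HH^n(X,R)$. For very general $X$, no non-zero class $\alpha\otimes u$ with $\alpha\in\HH^n(X,\Z)$ is algebraic.
\end{thm}

\begin{proof}
(1) Proposition \ref{prop global} gives (a)$\Rightarrow$(b), and pulling back along $\calX\to Y$ gives (c)$\Rightarrow$(a). Assume (b). By (L1) and the universal coefficient theorem,
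\[
\HH^{n+1}(Y,X;R)=\Hom(\HH_{n+1}(Y,X;\Z),R).
\]
The coboundary of $\alpha$ in this group is, up to sign, $\sigma\mapsto\langle\alpha,\partial\sigma\rangle$. It is zero since $\partial\sigma\in\HH_n(X,\Z)_{\mathrm{van}}$. The exact sequence of the pair now gives (c).

(2) By (1), the extendable classes form a subgroup of $\HH^n(X,\Z/2\Z)$. In both cases Lemma \ref{lem product} shows that $\bar\alpha=\Phi(\alpha\otimes u)$ lies in it.

(3) The hypotheses give $\HH^n(Y,R)=0$ for every $R$, so the first claim follows from (1). If $X$ is very general and $\alpha\otimes u$ is algebraic, then (2) gives $\bar\alpha=0$. Thus $\alpha$ is divisible by $2$, and $\alpha\otimes u=0$ because $2u=0$.
\end{proof}

\end{document}
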